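# The sample complexity of off-the-grid recovery for two-layer ReLU networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines, up to logarithmic factors, how many samples weight decay needs to recover a two-layer ReLU network exactly. Training a wide network with weight decay amounts to solving the BLASSO over measures on the sphere. Existing off-the-grid compressed sensing theory does not apply, because the features are not smooth and their kernel does not decay. We consider Gaussian inputs in dimension $d$ and a bias-free teacher with $s$ neurons, of which $s_-$ carry the less frequent sign. For random or orthonormal directions, the threshold for exact recovery is

$$sd\sqrt{\min(1+s_-,\,d)} .$$

Positive teachers are therefore recovered from about as many samples as they have parameters. Teachers with balanced signs need $\sqrt{\min(s,d)}$ times more. We also prove that about $sd^{3/2}$ samples suffice for every teacher with pairwise separated directions, whatever its signs and amplitudes. This bound is sharp for $s\ge d$. The guarantees are stable under noise and allow $s$ to be much larger than $d$. The proofs rely on multiscale dual certificates, a trace inequality on the teacher's hyperplanes, and a golfing scheme with sign constraints.

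## 1 Introduction

Weight decay on a two-layer ReLU network acts as an $\ell^1$ penalty on its neurons [2]. In a wide network, training thus becomes a sparse recovery problem over a continuous dictionary, with one random measurement per training sample. Compressed sensing suggests that a planted network should be recovered once the number of samples exceeds its number of parameters by logarithmic factors. Poon, Keriven and Peyré [14] proved a bound linear in the sparsity for smooth dictionaries, and left the case of neural networks open. We treat this case and show that the answer depends on the signs of the neurons.

### 1.1 Network recovery using the BLASSO

**Observation model.** Let $\mathbb S$ be the unit sphere of $\mathbb R^d$, $d\geq2$. A signed measure $\mu$ on $\mathbb S$, with total variation $\|\mu\|$, defines the network

$$f_\mu(x)=\int (w\cdot x)_+\,d\mu(w).$$

The teacher is $f_0=f_{\mu_0}$, where $\mu_0=\sum_{j=1}^s a_j\delta_{w_j}$ and $a_j\ne0$. Put $\varepsilon_j=\operatorname{sgn}a_j$. Changing $f_0$ into $-f_0$ if needed, we assume that the number $s_-$ of negative neurons is at most $s/2$.

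The inputs $x_1,\dots,x_m$ are independent $\mathcal N(0,\mathrm{Id}_d)$ vectors, independent of the teacher. The labels $y$ satisfy $\|y-f_0\|_m\le\delta$, where $\|f\|_m^2=\frac1m\sum_i f(x_i)^2$.

**BLASSO.** We study the BLASSO [7] and its noiseless limit:

$$\min_\mu\ \tfrac12\|f_\mu-y\|_m^2+\lambda\|\mu\|, \tag{$\mathcal P_\lambda$}$$

$$\min_\mu\ \|\mu\|\quad\text{subject to}\quad f_\mu(x_i)=f_0(x_i)\text{ for all } i. \tag{$\mathcal P_0$}$$

For networks $\sum_l c_l(v_l\cdot x)_+$ of width larger than $m$, global minimizers under the weight decay penalty $\frac12\sum_l(c_l^2+|v_l|^2)$ give solutions of these problems [2].

We say that *exact recovery* holds if every solution of $(\mathcal P_0)$ satisfies $f_\mu=f_0$ on all of $\mathbb R^d$. The definition concerns functions because neurons at $w$ and $-w$ differ only by a linear function.

**Separation.** The Fisher distance for ReLU features is the angle on the sphere [14]. We use its sine $\theta(w,w')=\sqrt{1-(w\cdot w')^2}$, which is a distance between lines, and write $\theta_j=\theta(\cdot,w_j)$. The separation of order $k$ is

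$$\Delta_k=\min\big\{\operatorname{dist}\big(w_j,\operatorname{span}(w_l)_{l\in I}\big):\ |I|\le k,\ j\notin I\big\}.$$

For $s\ge2$, $\Delta_1=\min_{j\neq l}\theta(w_j,w_l)$ is the usual pairwise separation.

### 1.2 Previous works

Exact recovery of separated spikes was proved by Candès and Fernandez-Granda [4]. It was extended to random Fourier samples with random signs in [17], and to general smooth features with arbitrary signs in [14]. Both assumptions of [14] fail here. ReLU features have no bounded second derivative, and their normalized kernel still equals $1/\pi$ between orthogonal directions.

For ReLU networks, the closest result is due to Akiyama and Suzuki [1]. They prove recovery from $\mathrm{poly}(s,d)$ samples when the teacher is positive and its directions are orthogonal, so that $s\le d$. Wang, Hua, Candès and Pilanci [18] find a phase transition at $m=2d$ for a linear teacher and a student with a skip connection. For several neurons they give a deterministic sufficient condition.

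Zhou and Ge [21] construct a dual certificate for separated teachers under the population loss. Del Grande, Brune and Carioni [8] use the piecewise linearity of empirical certificates to prove sparsity, and obtain stability under a non-degeneracy hypothesis. To our knowledge, the sample complexity was not known for any family of teachers with growing $s$ and $d$.

**Algorithms.** Our results concern global minimizers, and not the cost of computing them. Gradient flows on measures are studied in [6]. Methods designed specifically to learn networks with linearly independent weights are given in [3, 19].

### 1.3 Contributions

Define

$$m_*=sd\sqrt{\min(1+s_-,d)} .$$

**Theorem 1 (Main result, informal).** *The following statements hold with probability $1-\rho$, up to factors polynomial in $\log(m/\rho)$ and in the inverse separation.*

1. *If $\Delta_1>0$, then $sd^{3/2}$ samples suffice for exact and stable recovery.*
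2. *If $\Delta_k>0$ for $k\approx 2\log(m/\rho)$, then $m_*$ samples suffice.*
3. *If the directions are uniformly random or orthonormal, and $d\gtrsim\log(2sd/\rho)$, then exact recovery fails with fewer than $m_*$ samples.*

Theorems 2 and 3 give the precise statements. Part 1 is the ReLU counterpart of the main theorem of [14]. It is linear in $s$, assumes only pairwise separation, and places no condition on the amplitudes. Parts 2 and 3 identify the threshold, and show that it can exceed the parameter count by a polynomial factor. For example, $d$ orthonormal neurons with balanced signs have $d^2$ parameters but need about $d^{5/2}$ samples.

The loss comes from the kink of the ReLU. Every input $x_i$ lies within about $1/s$ of the hyperplane $w_j^\perp$ of some positive neuron. Splitting this neuron by an angle of about $1/(s\sqrt d)$ towards $x_i$ raises the output at $x_i$, at a cost of about $1/(sd)$ per unit. Roughly $m/(s\sqrt d)$ other inputs are close enough to the hyperplane to be affected. When there are fewer than $d$ of them, the split can be made orthogonal to all of them. The student can then adjust single labels very cheaply.

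On a technical level, we use several existing ideas. The decomposition of the residual into a first-order term and a nonnegative remainder appears in [20], and population certificates appear in [21]. Neuron splitting is used in [15] to study loss landscapes. Our empirical lower bound follows the approach of [13], and golfing comes from [10, 5, 14]. The new ingredients are a trace inequality, which lets us discard the inputs where hyperplanes accumulate, and a golfing scheme that keeps sign constraints near the hyperplanes and needs only second moments.

**Outline of the paper.** Section 2 gives examples. Section 3 introduces coordinates around the teacher, and Section 4 controls them in the limit $m\to\infty$. Section 5 states the main results, which are proved in Sections 6 and 7. Technical estimates are in the appendices.

**Notations.** The norms $\|f\|_q$ and the product $\langle f,g\rangle$ refer to the standard Gaussian measure. We write $t_j=w_j\cdot x$ and $N(x,\ell)=\#\{j:|t_j|\le\ell\}$. The letter $C$ denotes absolute constants, and $a\lesssim b$ means $a\le Cb$. The average over a batch of $n$ inputs is denoted by $P_n$.

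## 2 Examples

**Random teachers.** Let the $w_j$ be independent and uniform, with $d\gtrsim\log(2sd/\rho)$. Corollary 2 gives the following thresholds, up to logarithmic factors.

| Teacher | Parameters | Threshold |
|---|---|---|
| positive | $sd$ | $sd$ |
| balanced signs, $s\le d$ | $sd$ | $s^{3/2}d$ |
| balanced signs, $s\ge d$ | $sd$ | $sd^{3/2}$ |

**Well-conditioned and incoherent teachers.** If $s\le d$, every $\Delta_k$ is at least the smallest singular value of the matrix $(w_1,\dots,w_s)$. In particular, for the positive orthogonal teachers of [1], the threshold is $sd$. For any $s$, if $|w_j\cdot w_l|\le1/(2k)$ for $j\ne l$, then Gershgorin's theorem gives $\Delta_k\ge1/\sqrt2$.

**Structured teachers.** For $d\ge3$, the $d(d-1)$ directions $(e_a\pm e_b)/\sqrt2$, $a<b$, have $\Delta_1=\sqrt3/2$ and $\Delta_2=0$. They are covered by part 1 of Theorem 1, for every choice of signs.

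## 3 Stability and local coordinates

### 3.1 Assumptions and scales

The two upper bounds are proved together. We index them by the exponent $q$ of the norm used in the proof.

**Assumption 1.** Let $\rho\in(0,1)$, $L=\log(2m/\rho)$ and $k=2\lceil L\rceil$. Fix one of the following cases:

- $q=1$: $\ \Delta=\Delta_k$, $\ S=1+s_-$, $\ M=m_*$;
- $q=2$: $\ \Delta=\Delta_1$, $\ S=s$, $\ M=sd^{3/2}$.

Suppose that $\Delta>0$ and $m\ge\Lambda^{C_2}M$, where $\Lambda=C_0L/\Delta^2$.

This assumption is in force in Sections 3, 4 and 6 and in the appendices. Note that $S\le s$. Set

$$\tau=\frac1{s\Lambda^{C_1}},\qquad r_{\min}=\begin{cases}\tau/(2\Lambda)&\text{if }q=1\text{ and }S<d,\\ \tau/(2\Lambda\sqrt d)&\text{otherwise.}\end{cases}$$

The absolute constants $C_0,C_1,C_2$ are chosen large, in this order. We write

$$a\preceq b\quad\text{for}\quad a\le\Lambda^Cb,$$

where $C$ never depends on $C_0,C_1,C_2$.

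The numbers $s,d,\Lambda,1/r_{\min}$ and all factors hidden in $\preceq$ are at most $m\le e^L$. Every dyadic range of scales below therefore has $O(L)$ elements. Put $\zeta=e^{-C_0L^2}$. A term is called *negligible* if it is at most $\zeta e^{CL}$ times the bound being proved.

We measure the norm excess and the recovery error of $\mu$ by

$$X=\|\mu\|-\|\mu_0\|,\qquad \mathrm{Err}(\mu)=\int\min_j\theta_j^2\,d|\mu|+\max_j\big|\mu\{\theta_j<\Delta/2\}-a_j\big|.$$

The sets $\{\theta_j<\Delta/2\}$ are disjoint. The first term of $\mathrm{Err}$ is the cost of transporting $|\mu|$ to the teacher's directions, and the second is the error on the amplitudes.

### 3.2 Coordinates around the teacher

For $w\in\mathbb S$ with $w\cdot w_j>0$ and $\theta=\theta_j(w)\le1/\Lambda$, write $w=cw_j+v$ with $v\perp w_j$. Then $|v|=\theta$ and $\theta^2/2\le1-c\le\theta^2$. The letters $c,v,\theta$ keep this meaning in integrals over neurons near $w_j$.

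The remainder $R_{j,w}(x)=|w\cdot x|-\operatorname{sgn}(t_j)\,w\cdot x$ vanishes when $w\cdot x$ and $t_j$ have the same sign. Hence

$$0\le R_{j,w}(x)\le2|v\cdot x|\,\mathbf 1\{|t_j|\le2|v\cdot x|\}. \tag{1}$$

The event $|v\cdot x|>\Lambda\theta$ contributes negligibly to its moments, and $(t_j,t_l)$ has density at most $1/\Delta$ for $l\neq j$. So for $\theta\ge r_{\min}$, $\ell\ge\tau$, $l\ne j$ and $a\in\mathbb R$,

$$\mathbb E\,R_{j,w}(x-aw_j)^q\preceq\theta^{q+1},\qquad \mathbb E\,R_{j,w}(x-aw_j)^q\,\mathbf 1\{|t_l|\le\ell\}\preceq\ell\,\theta^{q+1}. \tag{2}$$

**Definition 1.** Let $\mathcal Z$ be the convex cone of tuples $z=(b,(u_j),(\pi_j),\omega)$ such that:

- $b$ and the $u_j$ are vectors in $\mathbb R^d$;
- $\pi_j$ is a finite nonnegative measure on $\{w\cdot w_j>0,\ r_{\min}\le\theta_j\le1/\Lambda\}$;
- $\omega$ is a finite signed measure on $\mathbb S$ with $\varepsilon_j\omega\le0$ on $\{\theta_j\le1/\Lambda\}$ for all $j$.

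For $z\in\mathcal Z$, define

$$f_z(x)=b\cdot x+\sum_j\Big(\operatorname{sgn}(t_j)\,u_j\cdot x+\varepsilon_j\int R_{j,w}(x)\,d\pi_j\Big)+\int|w\cdot x|\,d\omega,$$

$$D=\sum_j\Big(\varepsilon_ju_j\cdot w_j+\int(1-c)\,d\pi_j\Big)+\|\omega\|,\qquad \mathcal E=\sum_j\Big(|u_j|+\int\theta^2d\pi_j\Big)+\|\omega\|,$$

$$B=\|f_z\|_q+D_+/\sqrt S,\qquad T_0=-\sum_j\varepsilon_ju_j\cdot w_j .$$

The odd part of $f_z$ is $b\cdot x$, and $\theta\ge e^{-L}$ on the support of $\pi_j$. This gives the crude bounds

$$|b|\lesssim\|f_z\|_1,\quad |f_z(x)|\lesssim(|b|+e^L\mathcal E)|x|,\quad \sum_j\|\pi_j\|\le e^{2L}\mathcal E,\quad \mathcal E\lesssim D_++\sum_j|u_j|. \tag{3}$$

We will use splittings $\pi_j=\pi_j'+\pi_j''$ into nonnegative measures. Given one, let $u_j'=u_j-\varepsilon_j\int w\,d\pi_j''$, and let $\beta_j$ be the projection of $u_j'$ on $w_j^\perp$. Put $G_j=\int R_{j,w}\,d\pi_j'\ge0$. Then

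$$f_z=b\cdot x+\int|w\cdot x|\,d\omega'+\sum_j\big(\operatorname{sgn}(t_j)\,\beta_j\cdot x+\varepsilon_jG_j\big), \tag{4}$$

where $\omega'=\omega+\sum_j\big(\varepsilon_j\pi_j''+(u_j'\cdot w_j)\delta_{w_j}\big)$ satisfies $\|\omega'\|\le\mathcal E+2\sum_j\|\pi_j''\|$.

**Lemma 1.** *For every $\mu$ there are $z\in\mathcal Z$ and nonnegative measures $\pi_j^0$ on $\{w\cdot w_j>0,\ \theta_j<r_{\min}\}$ such that, with $V=\sum_j\int(1-c)\,d\pi_j^0$,*

$$2(f_\mu-f_0)=f_z+\sum_j\varepsilon_j\int R_{j,w}\,d\pi_j^0,\qquad X=D+V, \tag{5}$$

$$\mathrm{Err}(\mu)\lesssim X+T_0+\max_j|u_j\cdot w_j|,\qquad -X\le-D\le T_0. \tag{6}$$

*Proof.* Let $\nu_j$ be the positive part of $\varepsilon_j\mu$ on $\{\theta_j\le1/\Lambda\}$, and let $\bar\pi_j$ be its image under $w\mapsto\operatorname{sgn}(w\cdot w_j)w$. Split $\bar\pi_j=\pi_j^0+\pi_j$ according to whether $\theta<r_{\min}$. Take

$$\omega=\mu-\sum_j\varepsilon_j\nu_j,\qquad u_j=\varepsilon_j\int w\,d\bar\pi_j-a_jw_j,\qquad b=\int w\,d(\mu-\mu_0).$$

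Then (5) follows from $2t_+=t+|t|$ and $\|\mu\|=\|\omega\|+\sum_j\|\bar\pi_j\|$. For (6), use

$$X+T_0=\|\omega\|+\sum_j\int(1-c)\,d\bar\pi_j,\qquad \varepsilon_j\|\bar\pi_j\|-a_j=u_j\cdot w_j+\varepsilon_j\int(1-c)\,d\bar\pi_j .\qquad\square$$

## 4 Limit certificates

### 4.1 Oscillating test functions

Fix a smooth probability density $\varrho$ supported in $[1,2]$, and let $g(t)=\int\cos(\xi t)\varrho(\xi)\,d\xi$. For a standard normal variable $Z$, the function $\bar g(a)=\mathbb E g(aZ)=\int e^{-\xi^2a^2/2}\varrho(\xi)\,d\xi$ satisfies

$$0\le\bar g(a)\le e^{-a^2/2},\qquad 1-\bar g(a)\asymp\min(1,a^2).$$

For a unit vector $u$ and a scale $r\in[e^{-3L},1/\Lambda]$, define

$$\gamma_r(t)=\sqrt{\pi/2}\,\big(t\,g(t/r)-r^{-1}g'(t/r)\big),\qquad p_{j,r,u}(x)=(u\cdot x)\gamma_r(t_j)-(u\cdot w_j)\gamma_r'(t_j).$$

Let $|w|=1$. The Hessian of $|w\cdot x|$ is $2ww^\top\delta_0(w\cdot x)$, and $t_j$ has law $\mathcal N(0,\theta_j(w)^2)$ given $w\cdot x=0$. Two Gaussian integrations by parts, in the directions $u$ and $w_j$, therefore give

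$$\eta_{j,r,u}(w):=\mathbb E\,p_{j,r,u}(x)|w\cdot x|=(u\cdot w)(w_j\cdot w)\,\bar g(\theta_j(w)/r). \tag{7}$$

Extend $\eta=\eta_{j,r,u}$ to $\mathbb R^d$ by $1$-homogeneity. Then $\mathbb E\,p_{j,r,u}(x)\operatorname{sgn}(t_l)x=\nabla\eta(w_l)$, and $\nabla\eta(w_j)=u$. At unit vectors with $\theta_j\ge\Delta/2$, the function $\eta$ and its first two derivatives are $\lesssim r^{-4}e^{-\Delta^2/(8r^2)}\lesssim\zeta$. Taylor's formula at the $w_l$, $l\ne j$, gives

$$\langle p_{j,r,u},f_z\rangle=u\cdot u_j-\varepsilon_j\int(u\cdot w)\big(1-c\,\bar g(\theta/r)\big)d\pi_j+\int\eta_{j,r,u}\,d\omega+O(\zeta\mathcal E). \tag{8}$$

The next lemma is proved in Appendix A.

**Lemma 2.** *For each $j$, let $p_j=p_{j,r_j,\nu_j}$ for some scale $r_j\in[e^{-3L},1/\Lambda]$ and unit vector $\nu_j$.*

(a) *For real $\alpha_j$, we have $\|\sum_j\alpha_jp_j\|_2^2\lesssim\sum_j\alpha_j^2r_j^{-3}$. If $\nu_j\perp w_j$ for all $j$, then $r_j^{-3}$ can be replaced by $r_j^{-1}$.*

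(b) *Let $q=1$. If all $r_j=r$, then $\|\sum_{j\in I}p_j\|_k\preceq\sqrt{|I|}\,r^{-3/2}+r^{-2}$ for every set $I$. Also, $\|N(\cdot,\ell)\|_k\preceq1+s\ell$.*

We combine part (b) with Hölder's inequality and the following interpolation bound. If $1/\tilde q=1/q-1/k$, then for any fixed $C$,

$$\|F\|_{\tilde q}\lesssim\|F\|_q+e^{-CL}\|F\|_4. \tag{9}$$

Indeed, $\|F\|_{\tilde q}\le\|F\|_q^{1-\vartheta}\|F\|_4^\vartheta$ with $\vartheta\le 4/k\le2/L$.

### 4.2 Stability with $m\to\infty$

**Proposition 1.** *Let $z\in\mathcal Z$.*

(i) *We have $\mathcal E\preceq\sqrt s\,B$.*

(ii) *If $q=1$, then $-D\preceq\sqrt S\,B$. Moreover, for $r_{\min}/2\le r\le1/\Lambda$,*

$$\sum_j\pi_j\{\theta\ge r\}\preceq(\sqrt s\,r^{-3/2}+r^{-2})B. \tag{10}$$

(iii) *If $q=2$, there are scales $r_j\in[e^{-L},1/\Lambda]$ and a splitting (4) such that, with $h_j=\sqrt{r_j}\,|\beta_j|+\int\theta^{3/2}d\pi_j'$,*

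$$\|\omega'\|+\sum_j\Big(\frac{|\beta_j|}{r_j}+\int\frac{\theta^2}{r_j^2}\,d\pi_j'\Big)\preceq\sqrt s\,B,\qquad\sum_jh_j^2\preceq B^2. \tag{11}$$

*Proof.* Given scales $r_j$, let $p=\sum_jp_{j,r_j,\varepsilon_jw_j}$, and let $\eta$ be the corresponding sum of the functions (7). On $\{\theta_j\le1/\Lambda\}$ we have $\varepsilon_j\eta\ge-Cs\zeta$ and $\varepsilon_j\omega\le0$. Outside these sets, $|\eta|\le e^{-1/2}+Cs\zeta$. Thus $\|\omega\|-\int\eta\,d\omega\gtrsim\|\omega\|$. By (8),

$$D-\langle p,f_z\rangle=\sum_j\int\big(1-c^2\bar g(\theta/r_j)\big)d\pi_j+\|\omega\|-\int\eta\,d\omega+O(s\zeta\mathcal E).$$

Consequently,

$$\sum_j\int\min(1,\theta/r_j)^2d\pi_j+\|\omega\|\lesssim D_++|\langle p,f_z\rangle|+s\zeta\mathcal E. \tag{12}$$

*(i)* Take all $r_j=1/\Lambda$. Apply (8) with $u=u_j/|u_j|$ and sum over the $j$ with $u_j\ne0$. This bounds $\sum_j|u_j|$ by the pairing of $f_z$ with a sum of test functions, plus a constant times the left side of (12), plus $O(s\zeta\mathcal E)$. Lemma 2 and (9) then yield

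$$\mathcal E\preceq D_++\sqrt s\,\big(\|f_z\|_q+e^{-10L}\|f_z\|_4\big)+s\zeta\mathcal E.$$

By (3), the terms involving $\mathcal E$ on the right can be absorbed. This proves (i). It also gives $\|f_z\|_4\le e^{CL}B$, and hence $\|f_z\|_{\tilde q}\lesssim B$.

*(ii)* The bound (10) follows from (12) with all $r_j=r$ and from Lemma 2(b). Next, take

$$p=\sqrt{\pi/2}-2\sum_{j:\,\varepsilon_j=-1}p_{j,1/\Lambda,w_j}.$$

Since $\sqrt{\pi/2}\,\mathbb E|w\cdot x|=|w|$, formula (8) gives

$$\langle p,f_z\rangle\le\sum_j\varepsilon_ju_j\cdot w_j+\sum_{j:\,\varepsilon_j=1}\int(1-c)\,d\pi_j+\int\Big(1-2\sum_{j:\,\varepsilon_j=-1}\eta_{j,1/\Lambda,w_j}\Big)d\omega+O(s\zeta\mathcal E).$$

The last integrand lies in $[-1-Cs\zeta,1]$, so the right side is at most $D+O(s\zeta\mathcal E)$. As $\|p\|_k\preceq\sqrt S$, we obtain $-D\preceq\sqrt S\,B$.

*(iii)* We may assume that $B>0$. Define

$$M_j(r)=\int\min(1,\theta/r)^{3/2}d\pi_j+|\omega|\{\theta_j<\Delta/2\}.$$

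Apply (12) at the scales $2^{-i}r_j$ for $1\le2^i\le2e^L$, multiply by $2^{-3i/2}$, and sum over $i$. By Lemma 2(a), there is $K_0=\Lambda^C$ such that

$$\sum_jM_j(r_j)\le K_0B\Big(\sum_jr_j^{-3}\Big)^{1/2}\quad\text{for all }r_j\in[e^{-L},1/\Lambda]. \tag{13}$$

Put $\kappa=s\Lambda^3$ and $\alpha=2K_0B/\sqrt\kappa$. Using (13) with one scale equal to $r=(4\kappa)^{-1/3}$ and the others equal to $1/\Lambda$, we get $r^3M_j(r)\le\alpha$. We can therefore define $r_j$ as the largest $r\le1/\Lambda$ with $r^3M_j(r)\le\alpha$. By continuity, equality holds when $r_j<1/\Lambda$.

For $Q=\sum_jr_j^{-3}$, (13) now gives $\alpha(Q-\kappa)\le K_0B\sqrt Q$. Hence $Q\le2\kappa$, and

$$\sum_jM_j(r_j)\le\alpha Q\preceq\sqrt s\,B,\qquad\sum_jr_j^3M_j(r_j)^2\le\alpha^2Q\preceq B^2. \tag{14}$$

Choose $d\pi_j'=c\,\bar g(\theta/r_j)\,d\pi_j$. Then $\|\pi_j''\|$, $\int(\theta/r_j)^2d\pi_j'$ and $\int(\theta/r_j)^{3/2}d\pi_j'$ are all $\lesssim M_j(r_j)$. This handles every term of (11) except those containing $\beta_j$.

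Let $p_j=p_{j,r_j,u}$, where $u\perp w_j$ is a unit vector with $u\cdot\beta_j=|\beta_j|$. By (7), $|\eta_{j,r_j,u}|\lesssim r_j$. So (8) gives

$$|\beta_j|\lesssim|\langle p_j,f_z\rangle|+r_jM_j(r_j)+\zeta\mathcal E.$$

Lemma 2(a) and duality give $\sum_jr_j\langle p_j,f_z\rangle^2\lesssim B^2$. With (14), this yields $\sum_jr_j|\beta_j|^2\preceq B^2$. Finally, the Cauchy–Schwarz inequality gives $\sum_j|\beta_j|/r_j\preceq B\sqrt Q\preceq\sqrt s\,B$. $\square$

## 5 Sparse recovery

We can now state the precise version of Theorem 1. Define

$$\mathrm{Res}(\mu)=\|f_\mu-f_0\|_m+\frac{(\|\mu\|-\|\mu_0\|)_+}{\sqrt S}.$$

**Theorem 2.** *Under Assumption 1, with probability at least $1-\rho$, every measure $\mu$ satisfies*

$$\mathrm{Err}(\mu)\le\Lambda^C\sqrt s\ \mathrm{Res}(\mu)\qquad\text{and}\qquad\|\mu_0\|-\|\mu\|\le\Lambda^C\sqrt S\ \mathrm{Res}(\mu).$$

**Corollary 1.** *Under Assumption 1, with probability at least $1-\rho$, exact recovery holds. Moreover, if $\|y-f_0\|_m\le\delta$ and $\lambda=\delta/\sqrt S>0$, every solution $\mu$ of $(\mathcal P_\lambda)$ satisfies $\mathrm{Err}(\mu)\le\Lambda^C\sqrt s\,\delta$.*

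*Proof.* A solution of $(\mathcal P_0)$ has $\mathrm{Res}(\mu)=0$. It is thus supported on $\{\pm w_j\}_j$, with $\mu\{w_j,-w_j\}=a_j$. So $f_\mu-f_0$ is linear. It vanishes on the inputs, which span $\mathbb R^d$ almost surely.

For $(\mathcal P_\lambda)$, let $a=\|f_\mu-f_0\|_m$. Comparing $\mu$ with $\mu_0$ gives $\lambda X\le\delta^2/2$ and $a^2/2\le\delta a-\lambda X$. The first inequality gives $\mathrm{Res}(\mu)\le a+\delta$. The second, with Theorem 2, gives $a^2\preceq\delta(a+\delta)$. Hence $\mathrm{Res}(\mu)\preceq\delta$. $\square$

**Theorem 3.** *There are absolute constants $c_0,C>0$ with the following property. Let $L_0=\log(2sd/\rho)$ and $d\ge CL_0$. Fix nonzero amplitudes $a_j$, and let the $w_j$ be either orthonormal, or independent and uniform on $\mathbb S$. If*

$$m\le c_0\,m_*/L_0^2,$$

*then with probability at least $1-\rho$, no solution of $(\mathcal P_0)$ satisfies $f_\mu=f_0$.*

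**Corollary 2 (Threshold).** *For the teachers of Theorem 3, exact recovery has probability at most $\rho$ if $m\le c_0m_*/L_0^2$. It has probability at least $1-\rho$ if $m\ge(CL_0)^Cm_*$.*

*Proof.* Only the second claim needs proof. The conclusion that every interpolant of norm at most $\|\mu_0\|$ computes $f_0$ persists when samples are added. So it suffices to treat the smallest admissible $m$, for which $L\lesssim L_0$. We apply Theorem 2 with $\rho/2$.

Orthonormal directions have $\Delta_k=1$. A uniform unit vector lies within $1/2$ of a given subspace of dimension at most $d/4$ with probability at most $e^{-d/C}$. By a union bound, with probability $1-\rho/2$, random directions have $\Delta_1\ge1/2$, and also $\Delta_k\ge1/2$ if $d\ge CL^2$. If $d\ge CL^2$, use the case $q=1$. Otherwise $sd^{3/2}\lesssim Lm_*$, and we use the case $q=2$. $\square$

## 6 Proof of Theorem 2

**Outline of the proof.** Proposition 1 controls $z$ by a Gaussian norm of $f_z$, which must be replaced by an empirical norm. The difficulty comes from inputs close to the hyperplanes $w_j^\perp$.

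1. We show that, near $w_j^\perp$, the function $f_z$ is a term of known sign plus a term that does not concentrate there.
2. We deduce that one may discard inputs that are close to too many hyperplanes, and use only one-sided information near the others.
3. For $q=1$, we conclude by a uniform deviation bound.
4. For $q=2$, we have no useful bound on high moments, and we conclude by golfing.

Suprema over $\mathcal Z$ can be restricted to a countable dense subset, so they are measurable.

### 6.1 Step 1: a trace inequality

**Proposition 2.** *Every $z\in\mathcal Z$ has a splitting (4) such that, for $\tau\le\ell\le1$,*

$$\sum_j\Big(\int\theta^{1+1/q}d\pi_j'\Big)^q\preceq B^q,\qquad\sum_j\mathbb E\,|f_z-\varepsilon_jG_j|^q\,\mathbf 1\{|t_j|\le\ell\}\preceq s\ell B^q. \tag{15}$$

*Proof.* The case $q=2$ is treated in Appendix B. Let $q=1$ and $r=1/(s\Lambda)$. Take for $\pi_j'$ the restriction of $\pi_j$ to $\{\theta\le r\}$. Summing (10) over dyadic shells gives

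$$\sum_j\int\theta^2d\pi_j'\preceq B,\qquad\sum_j|\beta_j|\le\mathcal E+\sum_j\int\theta\,d\pi_j''\preceq sB,\qquad\|\omega'\|\preceq s^2B.$$

This proves the first claim. By (2), it also gives $\sum_j\|G_j\|_1\preceq B$. For $\ell\ge r$, the second claim follows, since $\mathbb E|f_z|N(x,\ell)\preceq(1+s\ell)B$ by Lemma 2(b).

Now let $\ell<r$. Set $w_j'=\sqrt{1-r^2}\,w_j+r\beta_j/|\beta_j|$, omitting the corresponding terms when $\beta_j=0$. Then

$$\operatorname{sgn}(t_j)\,\beta_j\cdot x=\frac{|\beta_j|}r\Big(|w_j'\cdot x|-\sqrt{1-r^2}\,|t_j|-R_{j,w_j'}\Big).$$

Hence $f_z=F+\sum_jH_j$, where

$$H_j=\varepsilon_jG_j-\frac{|\beta_j|}rR_{j,w_j'},\qquad F=b\cdot x+\int|w\cdot x|\,d\tilde\omega,\qquad\|\tilde\omega\|\preceq s^2B.$$

By (2), $\sum_j\|H_j\|_1\preceq B$ and $\sum_j\sum_{l\ne j}\mathbb E|H_l|\mathbf 1\{|t_j|\le\ell\}\preceq s\ell B$. By (1),

$$\sum_j\mathbb E|H_j-\varepsilon_jG_j|\mathbf 1\{|t_j|\le\ell\}\lesssim\ell\sum_j|\beta_j|\preceq s\ell B.$$

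It remains to treat $F$. We have $\|F\|_1\preceq B$, so $\|F\|_{\tilde q}\preceq B$ by (9).

A function $h$ on $[-r,r]$ is uniformly within $2r|h''|([-r,r])$ of an affine function. It follows that

$$\sup|h|\lesssim r^{-1}\int_{-r}^r|h|+r\,|h''|([-r,r]).$$

Apply this to $h(t)=F(x'+tw_j)$, with $x'$ standard Gaussian in $w_j^\perp$. A neuron $w$ creates a kink in $[-r,r]$ only if $|w\cdot x'|\le r$. This has probability $\lesssim\min(1,r/\theta_j(w))$, and the sum of these probabilities over $j$ is $\lesssim1+sr/\Delta\lesssim1$. Therefore

$$\mathbb E|F|N(x,\ell)\lesssim\frac\ell r\,\mathbb E|F|N(x,r)+\ell r\|\tilde\omega\|\preceq s\ell B.\qquad\square$$

### 6.2 Step 2: the visible part of a function

Define

$$\Omega=\big\{x:\ |x|\le\Lambda\sqrt d\ \text{ and }\ N(x,2^i\tau)\le2^i\text{ for all integers }i\ge0\big\}.$$

On $\Omega$, at most one index $j$ has $|t_j|\le\tau$. The *visible part* of $f$ is

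$$f^{\rm vis}(x)=\begin{cases}|f(x)|&\text{if }x\in\Omega\text{ and all }|t_j|>\tau,\\(\varepsilon_jf(x))_+&\text{if }x\in\Omega\text{ and }|t_j|\le\tau,\\0&\text{if }x\notin\Omega.\end{cases}$$

**Proposition 3.** *For all $z\in\mathcal Z$, we have $B\le2\big(\|f_z^{\rm vis}\|_q+D_+/\sqrt S\big)$.*

*Proof.* Use the splitting of Proposition 2. For $2^i\le s$, let $\ell=2^i\tau$ and $E_i=\{N(x,\ell)>2^i\}$.

For each $j$, we have $\mathbf 1_{E_i}\le2^{-i}\sum_{l\ne j}\mathbf 1\{|t_l|\le\ell\}$. So (2) gives $\mathbb E R_{j,w}^q\mathbf 1_{E_i}\preceq s\tau\theta^{q+1}$. By Minkowski's inequality and (15), $\sum_j\mathbb E\,G_j^q\mathbf 1_{E_i}\preceq s\tau B^q$.

On $E_i$, averaging over the indices with $|t_j|\le\ell$ gives

$$|f_z|^q\lesssim2^{-i}\sum_j|f_z-\varepsilon_jG_j|^q\mathbf 1\{|t_j|\le\ell\}+\sum_jG_j^q.$$

Hence $\mathbb E|f_z|^q\mathbf 1_{E_i}\preceq s\tau B^q$. The set $\{|x|>\Lambda\sqrt d\}$ contributes negligibly.

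On $\Omega\cap\{|t_j|\le\tau\}$, the inequality $G_j\ge0$ implies $|f_z|\le f_z^{\rm vis}+|f_z-\varepsilon_jG_j|$. Using (15) once more, we obtain

$$\|f_z\|_q\le\|f_z^{\rm vis}\|_q+\Lambda^C(s\tau)^{1/q}B.$$

Since $s\tau=\Lambda^{-C_1}$, we can fix $C_1$ so that the last term is at most $B/2$. $\square$

The one-sided definition lets us drop the measure $\pi_j^0$ of Lemma 1 near its own hyperplane. Indeed, (5) and $R_{j,w}\ge0$ give

$$f_z^{\rm vis}\le2|f_\mu-f_0|+\mathbf 1_\Omega\sum_j\mathbf 1\{|t_j|>\tau\}\int R_{j,w}\,d\pi_j^0. \tag{16}$$

When $r_{\min}=\tau/(2\Lambda\sqrt d)$, the last term vanishes by (1).

### 6.3 Step 3: conclusion for $q=1$

Take $\lceil2L\rceil$ disjoint batches of inputs, each of size $n\ge m/\Lambda$. We first show that, for one batch,

$$\mathbb E\sup_{B(z)\le1}\big|P_nf_z^{\rm vis}-\mathbb Ef_z^{\rm vis}\big|\le1/8. \tag{17}$$

For fixed $x$, the number $f^{\rm vis}(x)$ is a $1$-Lipschitz function of $f(x)$ that vanishes at $0$. By symmetrization and contraction [12], it suffices to bound $\mathbb E\sup_{B\le1}|P_n^\sigma f_z|$. Here $P_n^\sigma f=n^{-1}\sum_i\sigma_if(x_i)$, with independent random signs $\sigma_i$.

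Condition on inputs that satisfy Lemma 6 and also

$$\#\{i:|w_j\cdot x_i|\le2\Lambda r\}\preceq nr$$

for all $j$ and all $r\in\{2^{-a}/\Lambda:a=0,1,\dots\}$ with $r\ge r_{\min}$. Since $nr_{\min}\ge d$, Chernoff's bound shows that these conditions fail with probability $O(e^{-20L})$. By (3), the failure event contributes at most $e^{-L}$ to the expectation.

By Lemma 5 and Proposition 1(i), the terms of $f_z$ involving $b$, the $u_j$ and $\omega$ contribute $\preceq\sqrt{sd/n}$.

For the remainders, consider $w$ with $\theta_j(w)\le r$. Then $R_{j,w}(x_i)$ is a $2$-Lipschitz function of $(w-w_j)\cdot x_i$ that vanishes at $0$, and $|w-w_j|\le2r$. Apply Lemma 5 to the inputs with $|w_j\cdot x_i|\le2\Lambda r$. At any other input, (1) gives

$$R_{j,w}(x_i)\le2r(\hat v\cdot x_i)^2\mathbf 1\{|\hat v\cdot x_i|>\Lambda\},\qquad\hat v=v/|v|,$$

and Lemma 6 applies. Thus

$$\mathbb E_\sigma\max_j\sup_{\theta\le r}|P_n^\sigma R_{j,w}|\preceq r^{3/2}\sqrt{d/n}+rd/n\lesssim r^{3/2}\sqrt{d/n}.$$

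Multiply by (10) and sum over dyadic shells. The total is $\preceq(\sqrt s+r_{\min}^{-1/2})\sqrt{d/n}$. Since $d/r_{\min}\le2\Lambda^{C_1+1}m_*$, this proves (17) for $C_2$ large.

By Markov's inequality and independence, with probability $1-\rho/2$ some batch has supremum at most $1/4$ in (17). For this batch, Proposition 3 gives

$$B\le4\big(P_nf_z^{\rm vis}+D_+/\sqrt S\big)\quad\text{for all }z\in\mathcal Z. \tag{18}$$

Assume also that the conclusion of Lemma 6 holds. Let $z$ be associated with $\mu$ by Lemma 1, so that $D_+\le X_+$. If $S\ge d$, then (16) and (18) give $B\preceq\mathrm{Res}(\mu)$.

If $S<d$, then for $\theta<r_{\min}$ and $|t_j|>\tau$, (1) gives

$$R_{j,w}(x)\le\frac{4\theta^2}\tau(\hat v\cdot x)^2\mathbf 1\{|\hat v\cdot x|>\Lambda\}.$$

With Lemma 6, (16) and (18), this yields

$$B\preceq\mathrm{Res}(\mu)+\frac d{m\tau}V.$$

By Proposition 1(ii), $V=X-D\preceq\sqrt S\,(\mathrm{Res}(\mu)+B)$. Moreover, $d\sqrt S/(m\tau)\le\Lambda^{C_1-C_2}$. This is where the factor $\sqrt{1+s_-}$ in $m_*$ is used. For $C_2$ large, we again obtain $B\preceq\mathrm{Res}(\mu)$.

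Theorem 2 for $q=1$ now follows from (6) and Proposition 1(i)–(ii).

### 6.4 Step 4: golfing with sign constraints for $q=2$

Let $\mathcal C$ be the closed convex cone of functions $p\in L^2$ that vanish outside $\Omega$ and satisfy $\varepsilon_jp\ge0$ on $\{|t_j|\le\tau\}$ for all $j$. Then

$$pf\le|p|f^{\rm vis}\ \text{ for }p\in\mathcal C,\qquad\|f^{\rm vis}\|_2=\max_{p\in\mathcal C,\ \|p\|_2\le1}\langle p,f\rangle. \tag{19}$$

For a linear functional $T$ on $\mathcal Z$, let $\|T\|_*$ be the least $\alpha\ge0$ such that $T\le\alpha B$ on $\mathcal Z$.

**Lemma 3 (One round).** *Let $p\in\mathcal C$ be fixed and let $n\ge m/\Lambda^3$. The functional $T_p(z)=\langle p,f_z\rangle-P_n(pf_z)$ satisfies $\mathbb E\|T_p\|_*\le\|p\|_2/8$.*

*Proof.* Use (4) with the splitting of Proposition 1(iii), so that $|b|+\|\omega'\|+\sum_j|\beta_j|\preceq\sqrt s\,B$. Recall that $|x|\le\Lambda\sqrt d$ wherever $p\ne0$. By symmetrization and Lemma 5, the three variables

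$$|(\mathbb E-P_n)(px)|,\qquad\sup_{w\in\mathbb S}\big|(\mathbb E-P_n)(p|w\cdot x|)\big|,\qquad\max_j\big|(\mathbb E-P_n)(p\operatorname{sgn}(t_j)x)\big|$$

have mean $\preceq\|p\|_2\sqrt{d/n}$. They contribute $\preceq\|p\|_2\sqrt{sd/n}$ to $\mathbb E\|T_p\|_*$.

For $r\geq r_{\min}$ in the dyadic family of Step 3, let

$$A_{j,r}=r^{-3/2}\sup_{\theta\le r}\big|(\mathbb E-P_n)(pR_{j,w})\big|.$$

By (11) and the Cauchy–Schwarz inequality, the terms $G_j$ contribute $\preceq(\sum_{j,r}A_{j,r}^2)^{1/2}$ to $\|T_p\|_*$.

On $\Omega$, the remainders in $A_{j,r}$ vanish unless $|t_j|\le\ell_r:=2\Lambda\sqrt d\,r$. Since $\ell_r\ge\tau$, we also have $N(x,\ell_r)\le2\ell_r/\tau$ on $\Omega$. Symmetrization and Lemma 5 give

$$\sum_j\mathbb EA_{j,r}^2\preceq\frac d{nr}\,\mathbb E\big[p^2N(x,\ell_r)\big]\preceq\frac{d^{3/2}}{n\tau}\|p\|_2^2.$$

There are $O(L)$ values of $r$, and $d^{3/2}/(n\tau)\le\Lambda^{C_1+3-C_2}$. The claim follows for $C_2$ large. $\square$

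Now take $J$ independent batches of size $n$. Let $Y(z)$ be $D_+/\sqrt s$ plus the largest empirical $L^2$ norm of $f_z^{\rm vis}$ over these batches. Let $\Gamma_J(T)$ be the least $\gamma\ge0$ such that $T\le\gamma(Y+2^{-J}B)$ on $\mathcal Z$. We claim that

$$\mathbb E\,\Gamma_J(T)\le8\|T\|_*\quad\text{for every fixed }T. \tag{20}$$

This is clear for $J=0$. For $J\ge1$, put $\alpha=\|T\|_*$. By Proposition 3 and (19),

$$\inf_{z\in\mathcal Z}\ \max_{p\in\mathcal C,\ \|p\|_2\le2\alpha}\Big(\langle p,f_z\rangle+\frac{2\alpha D_+}{\sqrt s}-T(z)\Big)\ge0.$$

The expression is convex in $z$. It is affine and weakly continuous in $p$, which ranges over a weakly compact convex set. By the minimax theorem [9], a single $p$ makes it nonnegative for all $z$.

Sampling this $p$ on the first batch and using (19), we get

$$T\le\big(2\alpha+(P_np^2)^{1/2}\big)Y+T_p.$$

Therefore $\Gamma_J(T)\le2\alpha+(P_np^2)^{1/2}+2\Gamma_{J-1}(T_p)$, where $\Gamma_{J-1}$ uses the remaining batches. These are independent of $T_p$. By induction and Lemma 3, the expectation is at most $2\alpha+2\alpha+2\cdot8\cdot\alpha/4=8\alpha$. This proves (20).

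Apply (20) to $T_0$, to the functionals $\pm u_j\cdot w_j$, and to the coordinates of $\pm b$ and $\pm u_j$. There are at most $e^{2L}$ such functionals. Each has $\|T\|_*\preceq\sqrt s$ by (3) and Proposition 1(i).

Use $\lceil5L\rceil$ independent groups of $J=\lceil CL\rceil$ batches, which is possible with $n\ge m/\Lambda^3$. In each group, $\Gamma_J(T)\le16\|T\|_*$ with probability at least $1/2$. Let $Y$ now denote the maximum over all groups. With probability at least $1-\rho$, every listed functional satisfies

$$T\preceq\sqrt s\,(Y+2^{-J}B)\quad\text{on }\mathcal Z. \tag{21}$$

By (3), $B\le e^{C'L}(|b|+\sum_j|u_j|+D_+)$. Inserting (21) for the coordinates gives $B\le e^{C''L}(Y+2^{-J}B)$, where $C'$ and $C''$ do not depend on $J$. Choosing the constant in $J$ large enough, we get $2^{-J}B\le Y$.

Finally, if $z$ is associated with $\mu$, then $Y\preceq\mathrm{Res}(\mu)$ by (16). So (21) and (6) prove Theorem 2 for $q=2$. $\square$

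## 7 Proof of Theorem 3

Write $t_{ji}=w_j\cdot x_i$ and $\ell=CL_0/s$. Let $I$ consist of all the negative neurons and $s_-$ fixed positive ones. Note that $\log m\lesssim L_0$.

**Properties of the inputs.** With probability at least $1-\rho$, the following hold for all $i$.

(a) $\sqrt d/2\le|x_i|\le2\sqrt d$, and $|t_{ji}|\lesssim\sqrt{L_0}$ for all $j$.

(b) Some positive neuron $j$ has $|t_{ji}|\le\ell$.

(c) $\big|\sum_{j\in I}\varepsilon_j(t_{ji})_+\big|\lesssim\sqrt{s_-L_0}$.

(d) For each $j$, there is $v\perp w_j$ with $v\cdot x_i=2\ell$, $\ |v|\le4\ell/\sqrt d$, and $|v\cdot x_{i'}|\le|t_{ji'}|$ for all $i'\ne i$.

Property (a) is standard. For orthonormal directions, the variables $(t_{ji})_j$ are independent and identically distributed. For random directions, the same holds given $x_i$. In both cases, when $|x_i|\asymp\sqrt d$ in the second, they are sub-Gaussian and satisfy $\mathbb P(|t_{ji}|>a)\le e^{-a/C}$ for all $a>0$. This gives (b), because there are at least $s/2$ positive neurons. It also gives (c), because the sum is centred.

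For (d), condition on the directions and on $(t_{ji'})_{i'}$. Let

$$I_j=\big\{i':|t_{ji'}|\le C\ell\sqrt{L_0/d}\big\}.$$

The mean of $|I_j|$ is $\lesssim mL_0^{3/2}/(s\sqrt d)\lesssim c_0d$. For $c_0$ small, $|I_j|\le d/4$ except with probability $e^{-d/C}$.

The projections of the inputs on $w_j^\perp$ are still independent standard Gaussian vectors. Let $\nu$ be the normalized projection of $x_i$ on the orthogonal complement of $w_j$ and of the $x_{i'}$, $i'\in I_j\setminus\{i\}$. This complement has dimension at least $3d/4-1$. So $\nu\cdot x_i\ge\sqrt d/2$ except with probability $e^{-d/C}$. For $i'\notin I_j\cup\{i\}$, the variable $\nu\cdot x_{i'}$ is standard normal. A union bound over $i,i',j$ shows that $v=2\ell\nu/(\nu\cdot x_i)$ satisfies (d).

**No certificate exists.** Suppose that (a)–(d) hold and that $\mu_0$ solves $(\mathcal P_0)$. The optimal value of $(\mathcal P_0)$ is a norm of the label vector. A supporting functional of this norm gives $p\in\mathbb R^m$ such that

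$$\eta(w)=\sum_ip_i(w\cdot x_i)_+\quad\text{satisfies}\quad|\eta(w)|\le|w|\ \text{ on }\mathbb R^d,\qquad\eta(w_j)=\varepsilon_j.$$

Fix $i$, take $j$ from (b), and take $v$ from (d). Then

$$|v|^2\ge\eta(w_j+v)+\eta(w_j-v)-2\eta(w_j)=\sum_{i'}p_{i'}\big(|v\cdot x_{i'}|-|t_{ji'}|\big)_+=p_i(2\ell-|t_{ji}|).$$

Hence $p_i\le16\ell/d$, and

$$U:=\sum_i(p_i)_+\lesssim\frac{mL_0}{sd}.$$

The mean of $\eta$ over $\mathbb S$ equals $c_d\sum_ip_i|x_i|$, with $c_d\asymp d^{-1/2}$. This mean is at least $-1$, so (a) gives $\sum_i|p_i|\lesssim1+U$. By (c),

$$2s_-=\sum_{j\in I}\varepsilon_j\eta(w_j)\lesssim(1+U)\sqrt{s_-L_0}.$$

Evaluating $\eta$ at a positive neuron also gives $1\lesssim\sqrt{L_0}\,U$. Together, these bounds give

$$\sqrt{1+s_-}\lesssim L_0U\lesssim\frac{mL_0^2}{sd}\le c_0\sqrt{1+s_-},$$

which is false for $c_0$ small.

Every solution of $(\mathcal P_0)$ thus has $\|\mu\|<\|\mu_0\|$. On the other hand, the cosine transform is injective on even measures [16, Section 3.5]. So $f_\mu=f_0$ would force $\mu\{w_j,-w_j\}=a_j$ for all $j$, and hence $\|\mu\|\ge\|\mu_0\|$. $\square$

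## 8 Conclusion and outlooks

For random and orthonormal teachers, the threshold for exact recovery by weight decay is $sd\sqrt{\min(1+s_-,d)}$, up to logarithmic factors. For arbitrary teachers, pairwise separation suffices for a guarantee that is linear in the width. The gap with the parameter count arises because split neurons can act on single samples, an effect that does not appear in the limit kernel.

We have not optimized the powers of $L$ and $1/\Delta$. Under pairwise separation alone, the worst-case threshold for $s\ll d$ remains open. So do the extensions to biases and to other input distributions.

## A Oscillating functions

**Lemma 4.** *Let $\gamma\in L^2(\mathbb R)$ have a bounded Fourier transform that vanishes on $(-\Lambda,\Lambda)$. Let $P$ be a polynomial of degree at most $k$, let $a\in\mathbb R$, and let $\Delta/8\le|a'|\le1$. Then*

$$|\mathbb E\,P(Z)\gamma(a+a'Z)|\le\zeta\,\|\hat\gamma\|_\infty\|P(Z)\|_2.$$

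*Proof.* The $n$-th normalized Hermite coefficient of $e^{i\xi Z}$ has modulus $|\xi|^ne^{-\xi^2/2}/\sqrt{n!}$. Also, $\sum_{n\le k}\xi^{2n}/n!\le2^ke^{\xi^2/2}$. Hence

$$|\mathbb E\,P(Z)e^{i\xi Z}|\le2^{k/2}e^{-\xi^2/4}\|P(Z)\|_2.$$

The claim follows from Plancherel's formula, since $2^{k/2}\int_{|\xi|\ge\Lambda}e^{-\Delta^2\xi^2/256}d\xi\le\zeta$ for $C_0$ large. $\square$

**Proof of Lemma 2.** The Fourier transforms of $\gamma_r$ and $\gamma_r'$ vanish on $(-1/r,1/r)$ and are bounded by $C/r$. Since $g$ is a Schwartz function,

$$|\gamma_r(t)|+r|\gamma_r'(t)|\lesssim r^{-1}(1+|t|/r)^{-2}. \tag{22}$$

In particular, $\|p_j\|_2^2\lesssim r_j^{-3}$, and $\|p_j\|_2^2\lesssim r_j^{-1}$ when $\nu_j\perp w_j$.

Consider a product of two of the $p_j$, or of $k$ of them when $q=1$, in which some index $j$ occurs exactly once. There is a unit vector $\nu$ orthogonal to the directions $w_l$ of the other factors, with $\nu\cdot w_j\ge\Delta$. Along $\nu$, each other factor is affine. Integrate first along $\nu$ and apply Lemma 4. The expectation of the product is at most $\zeta e^{CLk}$ in absolute value, which is at most $s^{-k}$ for $C_0$ large. This proves (a).

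For (b), expand the $k$-th moment. The products just considered contribute at most $1$ in total. Each other product has $n\le k/2$ distinct indices, and there are at most $|I|^nn^k$ such products for a given $n$. The corresponding $n$ variables $t_j$ have joint density at most $\Delta^{-n}$. The events $|\nu_j\cdot x|>\Lambda$ contribute at most $1$ in total. So (22) bounds the moment by

$$2+\sum_{n\le k/2}|I|^nn^k(C\Lambda r^{-2})^k(2r/\Delta)^n.$$

Its $k$-th root is $\preceq r^{-2}(1+\sqrt{|I|r})$. In the same way, $\mathbb EN(x,\ell)^k\le\sum_{n\le k}s^nn^k(2\ell/\Delta)^n$. $\square$

## B Proof of Proposition 2 for $q=2$

Use the splitting of Proposition 1(iii), which gives the first bound in (15). For the second, we write $f_z$ as a function with controlled gradient plus almost orthogonal oscillating pieces.

**Decomposition.** Fix an even real Schwartz function $\varphi$ with $\hat\varphi=1$ on $[-1,1]$. Put

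$$\varphi_r=r^{-1}\varphi(\cdot/r),\qquad\chi_r=|\cdot|*\varphi_r,\qquad\psi_r=|\cdot|-\chi_r.$$

Then $\chi_r''=2\varphi_r$ and $\psi_r(t)=r\psi_1(t/r)$. Both $\psi_1$ and $\psi_1'$ are bounded and rapidly decreasing. Since $\hat\psi_1(\xi)=-2(1-\hat\varphi(\xi))/\xi^2$, Lemma 4 applies to $\psi_r$ and $\psi_r'$ for $r\le1/\Lambda$.

For a function $\gamma$, write

$$R^\gamma_{j,w}=\gamma(w\cdot x)-c\,\gamma(t_j)-\gamma'(t_j)\,v\cdot x.$$

With $\chi=\chi_{r_j}$ and $\psi=\psi_{r_j}$, we have $R_{j,w}=R^\chi_{j,w}+R^\psi_{j,w}$. Define

$$H_j=\psi'(t_j)\,\beta_j\cdot x+\varepsilon_j\int R^\psi_{j,w}\,d\pi_j',\qquad F=f_z-\sum_jH_j.$$

We bound the three terms of

$$f_z-\varepsilon_jG_j=(H_j-\varepsilon_jG_j)+\sum_{l\ne j}H_l+F.$$

**The term $H_j-\varepsilon_jG_j$.** This equals $\psi'(t_j)\beta_j\cdot x-\varepsilon_j\int R^\chi_{j,w}d\pi_j'$. On $\{|t_j|\le1\}$, Taylor's formula gives $|R^\chi_{j,w}|\lesssim(\theta^2+(v\cdot x)^2)/r_j$. The variables $v\cdot x$ and $\beta_j\cdot x$ are independent of $t_j$. So (11) gives

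$$\sum_j\mathbb E(H_j-\varepsilon_jG_j)^2\mathbf 1\{|t_j|\le\ell\}\lesssim\ell\sum_j\Big(|\beta_j|+\int\frac{\theta^2}{r_j}d\pi_j'\Big)^2\preceq s\ell B^2. \tag{23}$$

**The terms $H_l$, $l\ne j$.** From the definition of $\chi$,

$$R^\chi_{l,w}(x)=\int\varphi_{r_l}(a)R_{l,w}(x-aw_l)\,da+O(\theta^2).$$

Using (2) and the decay of $\psi_1'$, we get

$$\|H_l\|_2\preceq h_l,\qquad\|H_l\mathbf 1\{|t_j|\le\ell\}\|_2\preceq\sqrt\ell\,h_l\quad(l\ne j). \tag{24}$$

Each $H_l$ is a superposition, of total mass at most $e^{CL}B$, of functions $\gamma(w\cdot x)A(x)$. Here $\gamma\in\{\psi_{r_l},\psi_{r_l}'\}$, $|w-w_l|\le2/\Lambda$, and $A$ is either $1$ or a linear form of norm one. By Lemma 4, $\langle H_l,H_{l'}\rangle$ is negligible for $l\ne l'$. Thus $\|\sum_lH_l\|_2\preceq B$, and so $\|F\|_2\preceq B$.

Fix $j$, and let $l,l'\ne j$. Suppose that

$$\operatorname{dist}\big(w_{l'},\operatorname{span}(w_j,w_l)\big)\ge\Delta/4. \tag{25}$$

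Let $w$ and $w'$ be directions occurring in $H_l$ and $H_{l'}$. A vector $aw_j+a'w$ of norm at most one has $|a'|\le2/\Delta$. Therefore

$$\operatorname{dist}\big(w',\operatorname{span}(w_j,w)\big)\ge\frac\Delta4-\frac2\Lambda-\frac4{\Lambda\Delta}\ge\frac\Delta8.$$

Choose a unit vector $\nu$ orthogonal to $w_j$ and $w$, with $\nu\cdot w'\ge\Delta/8$. Applying Lemma 4 along $\nu$ shows that $\mathbb E\,H_lH_{l'}\mathbf 1\{|t_j|\le\ell\}$ is negligible.

For a given $l$, only $O(1/\Delta)$ indices $l'$ violate (25). Indeed, the projections of their directions on $\operatorname{span}(w_j,w_l)$ span lines that are $\Delta/2$-separated in this plane. The Gram matrix of the functions $H_l\mathbf 1\{|t_j|\le\ell\}$ thus has $O(1/\Delta)$ non-negligible entries in each row. By (24) and (11),

$$\mathbb E\Big(\sum_{l\ne j}H_l\Big)^2\mathbf 1\{|t_j|\le\ell\}\preceq\ell B^2. \tag{26}$$

**The term $F$.** By (4),

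$$F=b\cdot x+\int|w\cdot x|\,d\omega'+\sum_j\Big(\chi_{r_j}'(t_j)\,\beta_j\cdot x+\varepsilon_j\int R^\chi_{j,w}\,d\pi_j'\Big).$$

We have $\nabla R^\chi_{j,w}=w\big(\chi'(w\cdot x)-\chi'(t_j)\big)-w_j\chi''(t_j)\,v\cdot x$. By Taylor's formula, its norm is $\lesssim r_j^{-2}(\theta^2+\theta^2t_j^2+(v\cdot x)^2)$. So (11) gives $\|\nabla F\|_k\preceq\sqrt s\,B$. Since $\|F\|_2\preceq B$ and $\|F\|_4\le e^{CL}B$, Hölder's inequality and (9) give

$$\|F\nabla F\|_2\preceq\sqrt s\,B^2.$$

Let $\Psi(t)=\frac12\big(\psi_{1/\Lambda}(t+\ell)-\psi_{1/\Lambda}(t-\ell)\big)$. Then, almost everywhere,

$$\mathbf 1\{|t|\le\ell\}=\Psi'(t)+O(\Lambda\ell),\qquad(1+|t|)|\Psi(t)|\lesssim\ell.$$

By Lemma 4, the vector field $W=\sum_j\Psi(t_j)w_j$ satisfies $\|W\|_2\lesssim\sqrt s\,\ell$. Gaussian integration by parts gives

$$\sum_j\mathbb E\,F^2\Psi'(t_j)=\sum_j\mathbb E\,F^2t_j\Psi(t_j)-2\,\mathbb E\,F\nabla F\cdot W.$$

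Hence

$$\mathbb E\,F^2N(x,\ell)\lesssim s\Lambda\ell\|F\|_2^2+\|F\nabla F\|_2\|W\|_2\preceq s\ell B^2. \tag{27}$$

Adding (23), (27) and the sum of (26) over $j$ proves (15). $\square$

## C Concentration bounds

**Lemma 5.** *Fix vectors $x_i$, and let $\Phi_i$ be $\alpha_i$-Lipschitz functions with $\Phi_i(0)=0$. With respect to independent random signs $\sigma_i$,*

$$\Big\|\sup_{|v|\le r}\Big|\sum_i\sigma_i\Phi_i(v\cdot x_i)\Big|\Big\|_{L^k(\sigma)}\lesssim\sqrt k\,r\Big(\sum_i\alpha_i^2|x_i|^2\Big)^{1/2}.$$

*The expected maximum of $e^{CL}$ such suprema is at most a constant times the largest of the right-hand sides.*

*Proof.* The contraction principle [12, Theorem 4.12] bounds the left side by $2r\|\sum_i\sigma_i\alpha_ix_i\|_{L^k(\sigma)}$. The Khintchine–Kahane inequality gives the first claim. For the second, bound the maximum by the $\ell^k$ norm and use $k\ge2L$. $\square$

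**Lemma 6.** *With probability at least $1-e^{-20L}$, all inputs satisfy $|x_i|\le\Lambda\sqrt d$, and*

$$\sum_{i=1}^m(\nu\cdot x_i)^2\mathbf 1\{|\nu\cdot x_i|>\Lambda\}\le4d\quad\text{for all }\nu\in\mathbb S.$$

*Proof.* For a nonempty set $I$, the matrix with rows $(x_i)_{i\in I}$ has norm at most $\sqrt d+\sqrt{|I|}+a$, except with probability $e^{-a^2/2}$ [11]. Take $a^2=50|I|L$ and a union bound over $I$. With the stated probability, every such matrix has squared norm at most $2d+CL|I|$. Singletons give the first claim.

For the second, take $I=\{i:|\nu\cdot x_i|>\Lambda\}$, and let $\Sigma$ be the sum in the statement. Then $|I|\le\Sigma/\Lambda^2$, so $\Sigma\le2d+CL\Sigma/\Lambda^2\le2d+\Sigma/2$. $\square$
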